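\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathbf{I}_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Rai\v{c}'s multivariate Berry--Esseen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rai\v{c}'s explicit Berry--Esseen bound for sums of independent random vectors over general classes of sets. The class need only be closed under translations and dilations. No smoothness of a distance function is required, and the constants come out slightly smaller. An elementary estimate of the Gaussian perimeter then recovers his bound for convex sets.
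\end{abstract}

\section{Introduction and results}

Consider a finite or countable family of independent centered random vectors $X_i$ in $\R^d$ whose covariance matrices add up to $\I$. Put
\[
W:=\sum_i X_i,\qquad \beta(W):=\sum_i\E|X_i|^3,
\]
where $|\cdot|$ is the Euclidean norm, and let $Z$ be a standard Gaussian vector in $\R^d$. We are interested in constants $K$ for which
\begin{equation}\label{eq:BE}
|\P(W\in A)-\P(Z\in A)|\le K\beta(W)
\end{equation}
holds for all such sums and all $A$ in a given class $\A$ of Borel sets.

For convex sets, G\"otze \cite{Gotze} obtained a constant of order $d$ by Stein's method and induction, and Bentkus \cite{Ben03,Ben05} reached the order $d^{1/4}$. Rai\v{c} \cite{Raic} merged the two approaches. His main theorem bounds $K$ explicitly in terms of a Gaussian perimeter of $\A$, for classes subject to eight assumptions, and it gives $K=42d^{1/4}+16$ for convex sets. Recent preprints remove the dimension from the convex case: Ling \cite{Ling} has $K=980$ and Zhilova \cite{Zhilova} has $K=49.7$. Their longer arguments rely on convexity, and their results do not cover general classes. The general theorem is the subject of this note.

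For $r>0$, let $A^r:=\{x:\dist(x,A)<r\}$, with $\varnothing^r=\varnothing$. We measure the perimeter of a class by
\[
\Gamma(\A):=\sup\Bigl\{\frac1r\,\P(Z\in B^r\setminus B):\ r>0,\ B\in\A\text{ or }B^c\in\A\Bigr\}.
\]

\begin{theorem}\label{th:main}
Let $\A$ be a class of Borel sets such that $\lambda A+y\in\A$ whenever $A\in\A$, $\lambda\ge1$ and $y\in\R^d$. Then \eqref{eq:BE} holds with
\[
K=\max\{27,\ 45\,\Gamma(\A)\}.
\]
\end{theorem}

The proof is in Section~\ref{sec:clt}. Let us check that it yields the main result of \cite{Raic}. There, each $A\in\A$ comes with a function $\rho_A\colon\R^d\to\R$, whose model is the signed distance to the boundary of $A$. One writes $A^{t\mid\rho}:=\{\rho_A\le t\}$ and
\[
\gamma^*(\A\mid\rho):=\sup_{A\in\A,\ r>0}\frac1r\max\bigl\{\P(Z\in A^{r\mid\rho}\setminus A),\ \P(Z\in A\setminus A^{-r\mid\rho})\bigr\}.
\]
We need five of the eight assumptions, and keep their original labels. For all $A\in\A$:
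\begin{itemize}
\item[(A1)] $\lambda A+y\in\A$ for $\lambda\ge1$ and $y\in\R^d$;
\item[(A2)] $A^{t\mid\rho}\in\A\cup\{\varnothing,\R^d\}$ for $t\in\R$;
\item[(A3)] if $r>0$ and $B=A^{-r\mid\rho}\notin\{\varnothing,\R^d\}$, then $\{\rho_B<r\}\subseteq A$;
\item[(A4)] $\rho_A\le0$ on $A$ and $\rho_A\ge0$ on $A^c$;
\item[(A7)] $\max\{\rho_A,0\}$ is $1$-Lipschitz (see Remark~\ref{rk:A7}).
\end{itemize}
The other three concern the behavior of $\rho_A$ under translations and dilations, and the regularity of $\nabla\rho_A$, which is measured by a parameter $\kappa\ge0$. Theorem~1.3 of \cite{Raic} asserts \eqref{eq:BE} with
\[
K=\max\bigl\{27,\ 1+53\,\gamma^*(\A\mid\rho)\sqrt{1+\kappa}\bigr\},
\]
and with $50$ in place of $53$ if $\A$ is also closed under symmetric linear maps with eigenvalues at least one. Both assertions are contained in the following.

\begin{corollary}\label{co:raic}
Under \textup{(A1)--(A4)} and \textup{(A7)}, the bound \eqref{eq:BE} holds with $K=\max\{27,\,45\,\gamma^*(\A\mid\rho)\}$.
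\end{corollary}

\begin{proof}
It suffices to show that $\Gamma(\A)\le\gamma^*(\A\mid\rho)$. By (A4) and (A7), $\rho_A\le\dist(\cdot,A)$, so $A^r\subseteq\{\rho_A<r\}\subseteq A^{r\mid\rho}$ for every $A\in\A$. Next, the set $B:=A^{-r\mid\rho}\subseteq A$ satisfies $B^r\subseteq A$. This is trivial if $B\in\{\varnothing,\R^d\}$; otherwise $B\in\A$ by (A2), and $B^r\subseteq\{\rho_B<r\}\subseteq A$ by (A3). Hence $B$ misses $(A^c)^r$, that is, $(A^c)^r\setminus A^c\subseteq A\setminus A^{-r\mid\rho}$.
\end{proof}

\begin{remark}\label{rk:A7}
As printed in \cite{Raic}, (A7) only says that $\rho_A$ is $1$-Lipschitz on $\{\rho_A\ge0\}$. This is equivalent to the form above whenever $\max\{\rho_A,0\}$ is continuous. Continuity is tacit in \cite{Raic}, where the proof of Lemma~2.1 uses the Lipschitz bound on all of $\R^d$, and without it the theorem fails. Indeed, take all closed subsets of $\R$, with $\rho_A=-1$ on $A$ and $\rho_A=1$ on $A^c$. The eight assumptions then hold literally, with $\kappa=0$ and $\gamma^*(\A\mid\rho)\le1$. Yet for a normalized sum of $n$ random signs and its support $A$, the left side of \eqref{eq:BE} is $1$, while $\beta(W)=n^{-1/2}$.
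\end{remark}

For convex sets, the constant $45$ leaves room for a crude perimeter estimate, which we prove in Section~\ref{sec:perim}.

\begin{proposition}\label{pr:perim}
The class $\mathscr C_d$ of convex Borel sets in $\R^d$ satisfies $\Gamma(\mathscr C_d)\le(1+\sqrt d/2)^{1/2}$.
\end{proposition}

Consequently, \eqref{eq:BE} holds on $\mathscr C_d$ with
\[
K=45\,(1+\sqrt d/2)^{1/2}\le 32d^{1/4}+24<42d^{1/4}+16,
\]
which recovers Theorem~1.1 of \cite{Raic}, though it is weaker than the bound in \cite{Zhilova}. The sharper perimeter estimate in Theorem~1.2 of \cite{Raic} is neither used nor reproved here.

\medskip
The frame of our proof is inherited from \cite{Raic}, and through it from \cite{Gotze,Ben03}; the use of induction in Stein's method goes back to Bolthausen \cite{Bolt}. One smooths the indicator, interpolates between $W$ and a Gaussian vector, and bounds a third derivative in two ways, using induction for the sum with one term left out. Two changes make the argument short.

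First, in \cite{Raic} the induction hypothesis is applied to the level sets of the smoothed indicator. These must therefore belong to $\A$, and the functions $\rho_A$ serve to arrange that. We use only that the smoothed indicator lies between the indicators of $A$ and of a neighborhood of $A$. A single chain of inequalities, \eqref{eq:chain} below, then gives both derivative bounds. Since level sets no longer matter, we can use the regularization of Lasry and Lions \cite{LL}, which applies to every set.

Second, our induction runs over sums with covariance \emph{at least} $\I$. When a term is left out, multiplication by a scalar restores this condition. The class $\A$ never has to be transformed, and one argument replaces the two in \cite{Raic}.

\section{Derivation of the normal approximation bound}\label{sec:clt}

We prove three short lemmas and then Theorem~\ref{th:main}. Write $\partial_v$ for the derivative along a vector $v$, and put
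\[
\osc h:=\sup h-\inf h,\qquad h_Y(x):=\E h(x+Y),\qquad
\|g\|_3:=\sup_{x\in\R^d,\ |u|=|v|=1}|\partial_u\partial_v^2g(x)|.
\]
The first lemma is the Lasry--Lions construction applied to an indicator.

\begin{lemma}\label{lm:smooth}
Let $B\subseteq\R^d$ be non-empty, let $\eps>0$, and put $f_0:=\max\{1-\eps^{-2}\dist(\cdot,B)^2,\,0\}$. There is a function $f$ with bounded Lipschitz gradient such that $\mathbf 1_B\le f\le f_0$ and, for each unit vector $v$,
\begin{equation}\label{eq:hess}
|\partial_v^2f|\le4\eps^{-2}\,\mathbf 1_{B^\eps\setminus B}\quad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $\eps=1$. Let
\[
f(x):=\inf_y\bigl\{f_0(y)+2|x-y|^2\bigr\}.
\]
Clearly $0\le f\le f_0$. If $x\in B$, then $f_0(y)\ge1-|x-y|^2$ for all $y$, so $f(x)=1$.

The function $f(x)-2|x|^2$ is an infimum of affine functions, hence concave. On the other hand,
\[
f_0(y)+|y|^2=\max\Bigl\{|y|^2,\ \sup_{a\in B}\bigl(1+2\langle a,y\rangle-|a|^2\bigr)\Bigr\}
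\]
is convex. Therefore $f(x)+2|x|^2=\inf_y\{f_0(y)+|y|^2+|y-2x|^2\}$ is convex, being a partial infimum of a jointly convex function. The mollifications of $f$ thus have values in $[0,1]$ and Hessians between $-4\I$ and $4\I$. Their gradients are uniformly bounded and $4$-Lipschitz, so in the limit $f$ has a bounded $4$-Lipschitz gradient.

Outside $B^\eps\setminus B$, the function $f$ takes one of the extreme values $0$ and $1$, so $\partial_vf=0$ there. A Lipschitz function on a line has derivative zero at almost all of its zeros. Applying this to $\partial_vf$ on lines parallel to $v$ gives \eqref{eq:hess}.
\end{proof}

\begin{lemma}\label{lm:gauss}
Let $h$ be a bounded Borel function and let $Y$ be a centered Gaussian vector with $\Var Y\ge s^2\I$, where $s>0$. Then, for each unit vector $u$,
\[
|\partial_uh_Y|\le\frac{2}{5s}\osc h,\qquad \|h_Y\|_3\le\frac{4}{3s^3}\osc h.
\]
\end{lemma}

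\begin{proof}
In law, $Y$ is the sum of $sZ$ and an independent Gaussian vector. Averaging does not increase oscillation, so for the first bound we may take $Y=sZ$. With $m:=(\sup h+\inf h)/2$,
\[
|\partial_uh_{sZ}(x)|=\frac1s\bigl|\E\bigl[(h(x+sZ)-m)\langle Z,u\rangle\bigr]\bigr|\le\frac{\osc h}{s\sqrt{2\pi}}\le\frac{2}{5s}\osc h.
\]
Next, $\partial_u\partial_v^2h_Y=T_uT_vT_vh$, where $T_uh:=\partial_uh_{Y/\sqrt3}$. Apply the first bound three times, using $\osc\le2\sup|\cdot|$, and note that $\frac12(4\sqrt3/5)^3<\frac43$.
\end{proof}

From now on, call $W=\sum_iX_i$ \emph{admissible} if the $X_i$ are independent and centered, and $\sum_i\Var X_i$ converges to a matrix $\Sigma\ge\I$. For such a sum, $G$ denotes an independent $\mathcal N(0,\Sigma)$ vector, and $W_i:=W-X_i$. For $0\le s\le1$ we always write $c:=\sqrt{1-s^2}$. The next lemma is the usual interpolation form of Stein's method; see \cite{Rollin} and \cite[Lemma~2.4]{Raic}.

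\begin{lemma}\label{lm:stein}
Let $W$ be admissible with $\beta(W)<\infty$, and let $f$ be bounded with bounded Lipschitz gradient. Then $\psi(s):=\E f(cW+sG)$ satisfies
\[
|\psi'(s)|\le\frac2{\sqrt3}\,\beta(W)\,sc\,\sup_i\|f_{cW_i+sG}\|_3,\qquad 0<s<1.
\]
\end{lemma}

\begin{proof}
Gaussian integration by parts gives
\[
\psi'(s)=\E\bigl\langle\nabla f(cW+sG),\,G-\tfrac scW\bigr\rangle
=s\,\E\Bigl[\tr\bigl(\Sigma\nabla^2f_{sG}(cW)\bigr)-\tfrac1c\bigl\langle W,\nabla f_{sG}(cW)\bigr\rangle\Bigr].
\]
Expand the factors $\Sigma=\sum_i\E X_iX_i^T$ and $W=\sum_iX_i$; the latter series converges in $L^2$. Fix $i$, and write $X=X_i$ and $g=f_{cW_i+sG}$. Let $X'$ be a copy of $X$ and let $\theta$ be uniform on $[0,1]$, with $X,X',\theta$ independent. After integrating out $W_i$, the $i$-th term of the last expectation is
\[
\E\bigl[\partial_X^2g(cX')-\tfrac1c\,\partial_Xg(cX)\bigr]=\E\bigl[\partial_X^2g(cX')-\partial_X^2g(c\theta X)\bigr],
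\]
because $\E\,\partial_Xg(0)=0$. Its absolute value is at most $c\|g\|_3\,\E\bigl[|X|^2|X'-\theta X|\bigr]$. By the Cauchy--Schwarz inequality and $\E X'=0$,
\begin{align*}
\bigl(\E\bigl[|X|^2|X'-\theta X|\bigr]\bigr)^2&\le\E|X|^3\;\E\bigl[|X|\,|X'-\theta X|^2\bigr]\\
&=\E|X|^3\,\bigl(\E|X|\,\E|X|^2+\tfrac13\E|X|^3\bigr)\le\tfrac43\bigl(\E|X|^3\bigr)^2.
\end{align*}
Summation over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Adjoining complements to $\A$ affects neither the hypothesis nor $\gamma:=\Gamma(\A)$. We may thus assume that $\A$ is closed under complements, and also that $\gamma<\infty$. Since $\Sigma\ge\I$, the vector $G$ is in law an independent random translate of $Z$. Translation invariance of $\A$ therefore gives
\begin{equation}\label{eq:shell}
\P(G\in A^r)\le\P(G\in A)+\gamma r,\qquad A\in\A,\ r>0.
\end{equation}

Let $K:=\max\{27,45\gamma\}$. For $b>0$, let $\mathrm H(b)$ be the statement that
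\begin{equation}\label{eq:H}
\P(W\in A^r)\le\P(G\in A)+Kb+\tfrac54\gamma r
\end{equation}
for all admissible $W$ with $\beta(W)\le b$, all $A\in\A$ and all $r>0$. Applying \eqref{eq:H} to $A^c$ and letting $r\downarrow0$, we see that $\mathrm H(b)$ also implies
\begin{equation}\label{eq:Hlow}
\P(W\in A)\ge\P(G\in A)-Kb.
\end{equation}
The theorem is \eqref{eq:Hlow} for $A$ and $A^c$ with $b=\beta(W)$. Now $\mathrm H(b)$ is trivial for $b\ge1/27$. To prove it for all $b>0$, it is therefore enough to show that $\mathrm H(6b/5)$ implies $\mathrm H(b)$ when $b<1/27$.

Fix such a $b$, assume $\mathrm H(6b/5)$, and take $W$, $A\ne\varnothing$ and $r$ as in $\mathrm H(b)$. Set
\[
\eps:=30b,\qquad L:=\tfrac{12}5Kb+\tfrac43\gamma(r+\eps).
\]
Let $f$ be given by Lemma~\ref{lm:smooth} for $B=A^r$. Then $\P(W\in A^r)\le\E f(W)$, and by $f\le f_0$ and \eqref{eq:shell},
\begin{equation}\label{eq:cost}
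\E f(G)\le\int_0^1\P\bigl(G\in A^{r+\eps\sqrt{1-t}}\bigr)\,dt\le\P(G\in A)+\gamma\bigl(r+\tfrac23\eps\bigr).
\end{equation}
It remains to compare $\E f(W)$ with $\E f(G)$.

Fix $i$ and $0<s<1$, and let $\sigma:=\sqrt{8/9}$, so that $\sigma^{-3}<\frac65$ and $\frac5{4\sigma}<\frac43$. Since $\E|X_i|^2\le b^{2/3}<\frac19$, we have $\Var W_i\ge\sigma^2\I$. Hence $W_i/\sigma$ is admissible and $\beta(W_i/\sigma)\le6b/5$. Let $G_i\sim\mathcal N(0,\Var W_i)$ be independent of $G$, and put
\[
F(x):=\E f(x+cW_i),\qquad p(x):=\P(x+cG_i\in A).
\]
Apply \eqref{eq:Hlow} and \eqref{eq:H}, at level $6b/5$, to the sum $W_i/\sigma$, the set $(A-x)/(c\sigma)\in\A$ and the radius $(r+\eps)/(c\sigma)$. For every $x$ we get
\begin{equation}\label{eq:chain}
\begin{split}
p(x)-\tfrac65Kb&\le\P(x+cW_i\in A)\le F(x)\\
&\le\P(x+cW_i\in A^{r+\eps})\le p(x)+\tfrac65Kb+\frac{4\gamma(r+\eps)}{3c}.
\end{split}
\end{equation}
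The two ends of this chain differ by at most $L/c$. Therefore
\begin{equation}\label{eq:two}
\sup_x\P(x+cW_i\in A^{r+\eps}\setminus A)\le L/c\qquad\text{and}\qquad\osc(F-p)\le L/c.
\end{equation}

Each half of \eqref{eq:two} bounds the third derivatives of $g:=f_{cW_i+sG}=F_{sG}$. First, for a unit vector $v$, choose a Borel version of $\partial_v^2f$ for which \eqref{eq:hess} holds everywhere. Then $\partial_v^2g=h_{sG}$, where $h:=(\partial_v^2f)_{cW_i}$ satisfies $|h|\le4L/(c\eps^2)$. Second, $g=(F-p)_{sG}+(\mathbf 1_A)_{cG_i+sG}$, and $\Var(cG_i+sG)\ge\sigma^2\I$. The two parts of Lemma~\ref{lm:gauss} give, respectively,
\[
\|g\|_3\le\frac{16L}{5cs\eps^2}\qquad\text{and}\qquad
\|g\|_3\le\frac{4L}{3cs^3}+\frac4{3\sigma^3}\le\frac{4L}{3cs^3}+\frac85.
\]
We insert these in Lemma~\ref{lm:stein} and integrate over $s$. As $\int_0^1sc\,ds=\frac13$ and $\int_0^\infty\min\{a_1,a_2s^{-2}\}\,ds=2\sqrt{a_1a_2}$, we find
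\begin{align*}
|\E f(W)-\E f(G)|&\le\frac{2b}{\sqrt3}\int_0^1\Bigl(\frac85\,sc+L\min\Bigl\{\frac{16}{5\eps^2},\frac4{3s^2}\Bigr\}\Bigr)\,ds\\
&\le\frac{2b}{\sqrt3}\Bigl(\frac8{15}+\frac{16L}{\sqrt{15}\,\eps}\Bigr)\le0.62\,b+0.16\,L.
\end{align*}
Together with \eqref{eq:cost} and the values of $\eps$ and $L$, this gives
\[
\P(W\in A^r)-\P(G\in A)\le(0.384\,K+26.4\,\gamma+0.62)\,b+1.22\,\gamma r.
\]
Finally, $\gamma\le K/45$, $1\le K/27$ and $0.384+26.4/45+0.62/27<1$. Thus \eqref{eq:H} holds, and $\mathrm H(b)$ is proved.
\end{proof}

\section{Derivation of the perimeter bound for convex sets}\label{sec:perim}

This section proves Proposition~\ref{pr:perim} and is not needed for Theorem~\ref{th:main} or Corollary~\ref{co:raic}. We combine two known estimates. One is Nazarov's \cite{Naz} integration along outer normals, also used in \cite{Raic}. The other is the bound on the total convex influence of De, Nadimpalli and Servedio, whose use for this purpose was suggested by Nadimpalli and Pascale \cite{NP}.

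Let $\phi_d$ be the density of $Z$. The Mills ratio $R(h):=\int_0^\infty e^{-th-t^2/2}\,dt$ is convex and decreasing on $\R$. Birnbaum's inequality \cite{Birn} states that $R(h)\ge(\sqrt{h^2+4}-h)/2$ for $h\ge0$, or equivalently
\begin{equation}\label{eq:mills}
R(h)^2+hR(h)\ge1,\qquad h\ge0.
\end{equation}

\begin{lemma}\label{lm:poly}
Let $n_1,\dots,n_m$ be distinct unit vectors, and suppose that $C=\{x:\langle x,n_j\rangle\le h_j\text{ for all }j\}$ has non-empty interior. Let $a_j$ be the integral of $\phi_d$ over the face $C_j:=\{x\in C:\langle x,n_j\rangle=h_j\}$ with respect to $(d-1)$-dimensional measure. Then $S:=\sum_ja_j$ satisfies $S^2\le1+\sqrt d/2$.
\end{lemma}

\begin{proof}
Assume $S>0$ and put $q:=\P(Z\notin C)$. For $y\in C_j$ and $t>0$, the point of $C$ nearest to $y+tn_j$ is $y$. Hence the prisms $C_j+(0,\infty)n_j$ are disjoint subsets of $C^c$. Since $\phi_d(y+tn_j)=\phi_d(y)e^{-th_j-t^2/2}$, it follows that
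\[
\sum_ja_jR(h_j)\le q.
\]
The divergence theorem for the field $x\phi_d(x)$, the Cauchy--Schwarz inequality and $\Var|Z|^2=2d$ give
\[
\sum_ja_jh_j=\E\bigl[(d-|Z|^2)\mathbf 1_C(Z)\bigr]\le\sqrt{2dq(1-q)}=:J.
\]
By Jensen's inequality and monotonicity, $R(J/S)\le q/S$. Now \eqref{eq:mills} with $h=J/S$ yields $S^2\le q^2+qJ$. Since $q^3(1-q)\le27/256$, we have $qJ\le\sqrt d/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:perim}]
First let $M(x)=\max_j(\langle x,n_j\rangle-h_j)$ be a finite maximum with unit vectors $n_j$, which we may take to be distinct. Slice the region where the $j$-th term is maximal by hyperplanes orthogonal to $n_j$ (compare \cite{CCK}). The slices are the $j$-th faces of the polyhedra $\{M\le t\}$, which have non-empty interior for $t>\inf M$ and are empty for $t<\inf M$. Fubini's theorem and Lemma~\ref{lm:poly} give
\begin{equation}\label{eq:dens}
\P(t_1<M(Z)<t_2)\le(1+\sqrt d/2)^{1/2}(t_2-t_1),\qquad t_1<t_2.
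\end{equation}

Now take $A\in\mathscr C_d$, leaving aside the trivial cases $\varnothing$ and $\R^d$. Let $M$ be the supremum of all functions $\langle\cdot,n\rangle-h$ with $|n|=1$ that are non-positive on $A$. Then $M$ is $1$-Lipschitz, $M\le0$ on $A$, and $M\ge0$ on $A^c$ by the separation theorem. Using a countable dense set of the pairs $(n,h)$, we can write $M$ as a pointwise limit of finite maxima. By Fatou's lemma it satisfies \eqref{eq:dens}, and the same bound for closed intervals follows by enlarging them slightly. The inclusions
\[
A^r\setminus A\subseteq\{0\le M\le r\},\qquad (A^c)^r\setminus A^c\subseteq\{-r\le M\le0\}
\]
now prove the proposition.
\end{proof}

\end{document}
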